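\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHl}{\mathrm{HH}^{\log}}
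\newcommand{\sHH}{\mathcal{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\tcof}{tcof}
\DeclareMathOperator*{\colim}{colim}

\title[Log Hochschild homology and kernels on the interior]{Functoriality of logarithmic Hochschild homology for Fourier--Mukai kernels on the interior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14A21, 19D55}
\keywords{log schemes, Hochschild homology, Fourier--Mukai transform, noncommutative motives}

\begin{document}

\begin{abstract}
Gyenge, Hablicsek and Herr proved that strong log Fourier--Mukai kernels act on the logarithmic Hochschild homology of smooth proper varieties with a smooth connected divisor in characteristic zero. We show that the kernel is needed only away from the boundary. For regular schemes with simple normal crossings divisors, of finite type over any noetherian ring and not necessarily proper, every coherent kernel on the product of the interiors that satisfies a one-sided properness condition acts functorially. For proper pairs these kernels give all dg functors between the interiors, so log Hochschild homology is a derived invariant of the interior. The action extends that of strong kernels and the pullback along morphisms of pairs, and we prove that our class of kernels is maximal. As applications, we prove the two conjectures of Gyenge, Hablicsek and Herr on log Chern characters.
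\end{abstract}

\maketitle

\section{Introduction}

In \cite{GHH}, Gyenge, Hablicsek and Herr constructed an action of certain Fourier--Mukai kernels on the log Hochschild homology of \cite{HHL,Ols}. We begin by recalling this invariant in the generality that we need. Fix a noetherian commutative ring $k$.

\begin{definition}
A \emph{log pair} $(X,D_X)$ is a regular separated $k$-scheme $X$ of finite type with a simple normal crossings divisor $D_X=D_1+\dots+D_r$. This means that each $D_I=\bigcap_{a\in I}D_a$ is empty or regular of pure codimension $|I|$. The \emph{interior} is $U=X\setminus D_X$. A \emph{morphism of log pairs} is a $k$-morphism $f:X\to Y$ such that each $f^*D_{Y,b}$ is a divisor of the form $\sum_a m_{ba}D_{X,a}$.
\end{definition}

We always write $U$ and $V$ for the interiors of $X$ and $Y$. When the $D_{X,a}$ are connected, the condition on $f$ just says that $f(U)\subset V$. The divisors define a map from $X$ to the Artin fan $\Theta=\Theta^r=[\Aff^r/\GG_m^r]$, with diagonal $\delta:X\to X\times_\Theta X$.

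\begin{definition}
The \emph{log Hochschild complex} of a log pair is
\[
\HHl(X)=R\Gamma(X,\delta^*\delta_*\OO_X),
\]
with the circle action given by rotation of loops.
\end{definition}

For the relation with Rognes' definition, see \cite{Sta}. Over a field of characteristic zero, the $n$-th homology group is $\bigoplus_{q-p=n}H^p(X,\Omega^q_X(\log D_X))$ by \cite{HHL}.

The pairs of \cite{GHH} are those for which $k$ is a field of characteristic zero, $X$ is proper, $r=1$, and $X$ and $D_X$ are geometrically connected. We call them \emph{smooth proper log pairs}. A log kernel between two of them is a perfect complex on
\[
X\times^{\log}Y=Bl_{D_X\times D_Y}(X\times Y).
\]
It is \emph{strong} if its support avoids the strict transforms of both $D_X\times Y$ and $X\times D_Y$. By \cite[Theorem 4.6]{GHH}, strong kernels induce maps $\HHl(Y)\to\HHl(X)$ compatible with convolution. Strongness is restrictive: already the graph of $t\mapsto t^2$ on $\Aff^1$ has no strong extension to $\PP^1\times^{\log}\PP^1$. This leads us to ask:

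\medskip
\noindent\textbf{Main Question.} \emph{Exactly which kernels act on log Hochschild homology, and how much of a kernel does the action see?}
\medskip

It turns out that the action sees only the interiors. For $E\in\QCoh(U\times V)$ put
\[
\Phi_E:\QCoh(V)\to\QCoh(U),\qquad \Phi_E(M)=\pr_{U*}(E\otimes\pr_V^*M),
\]
and write convolution so that $\Phi_{E*F}=\Phi_E\circ\Phi_F$. The transform $\phi_E$ of \cite{GHH} goes in the opposite direction, which accounts for the contravariance there.

\begin{definition}\label{def:adm}
A coherent complex $E$ on $U\times V$ is an \emph{admissible kernel} if its support is proper over $U$ and the closure of its support in $X\times Y$ is proper over $X$.
\end{definition}

If $Y$ is proper, admissible kernels are the same as dg functors $\Perf(V)\to\Perf(U)$; see Lemma~\ref{lem:kernel}.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $(X,D_X)$ and $(Y,D_Y)$ be log pairs. Every admissible kernel $E$ on $U\times V$ induces an $S^1$-equivariant map
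\[
\phi^{HH}_E:\HHl(Y)\to\HHl(X).
\]
These maps form a functor on the $\infty$-category of log pairs and admissible kernels. In particular, $\phi^{HH}_{E*F}\simeq\phi^{HH}_E\circ\phi^{HH}_F$. They have the following properties.
\begin{enumerate}
\item The homotopy class of $\phi^{HH}_E$ is an additive function of the class of $E$ in the Grothendieck group of admissible kernels.
\item If both pairs have $r$ divisors and $\Phi_E$ is the restriction of a $\Perf(\Theta^r)$-linear functor $F:\Perf(Y)\to\Perf(X)$, then $\phi^{HH}_E$ is the map induced by $F$ on Hochschild homology relative to $\Theta^r$. For $r=0$ this is the classical action.
\item The graph of a morphism of log pairs $f$ acts by the usual pullback $f^*$.
\item If $E$ is the restriction of a strong kernel between smooth proper log pairs, then $\phi^{HH}_E$ is the map of \cite[Theorem 4.6]{GHH}.
\end{enumerate}
\end{mainthm}

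The maps of \cite{GHH} are defined on a Hom complex, which we identify with $\HHl$ by Grothendieck duality; see Section~\ref{sec:strong}. Our second result shows that the remaining support condition cannot be removed. Call a log kernel on $X\times^{\log}Y$ \emph{admissible} if its support avoids $U\times D_Y$. Such kernels act through their restrictions to $U\times V$.

\begin{mainthm}[Theorem~\ref{thm:optimal}]\label{thm:B}
Consider log kernels between smooth proper log pairs.
\begin{enumerate}
\item The action of strong kernels has no extension to all log kernels that is compatible with convolution.
\item Let $\mathcal T$ be a class of log kernels that contains the admissible ones and is closed under convolution and direct summands. If the action of admissible kernels extends to $\mathcal T$ compatibly with convolution, then every kernel in $\mathcal T$ is admissible.
\end{enumerate}
\end{mainthm}

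Theorem~\ref{thm:A} has two kinds of consequences. The first concerns invariance.

\begin{corollary}[Theorem~\ref{thm:invariance}]
The log Hochschild complex of a proper log pair depends only on the dg category $\Perf(U)$. For arbitrary log pairs, it is invariant under proper morphisms that are isomorphisms on interiors.
\end{corollary}

The second concerns the questions left open in \cite{GHH}.

\begin{corollary}[Section~\ref{sec:chern}]
Conjectures 5.10 and 5.12 of \cite{GHH} hold: the log Chern character is additive on distinguished triangles, and the action of a strong kernel is compatible with the classical action on Hochschild homology. The log Euler pairing is an ordinary Euler pairing.
\end{corollary}

The proof of Theorem~\ref{thm:A} writes $\HHl(X)$ as the total cofiber of the pushforward maps between the complexes $\HH(D_I)$. By d\'evissage, $K$-theoretic correspondences from regular schemes cannot distinguish the cube of strata from $U$. Hence each admissible kernel lifts uniquely to the total cofibers.

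Both steps have precedents. The cofiber description goes back to Hesselholt--Madsen \cite{HM}. Residue sequences for log Hochschild homology are constructed in \cite{BLPO,RSS}, and Lundemo \cite{Lun} identified the first map with the pushforward for a ring with a non-zero divisor. We prove the global and natural version that we need. The lifting step adapts the $\Aff^1$-colocalization of Annala--Hoyois--Iwasa \cite[Theorems 1.4 and 1.5]{AHI}. They use Atiyah duality to show that, for smooth projective compactifications over a regular base, the total cofiber of the Gysin cube of a localizing invariant depends only on the scheme $U$; see also \cite{Par2}. We use $G$-theory with supports instead, which needs neither smoothness nor properness and applies directly to kernels. Correspondences with supports act on Hodge and log Hodge cohomology by \cite{CR,God}. Finally, for proper pairs in characteristic zero, an action on homology groups can also be extracted from Deligne's mixed Hodge theory. We use no Hodge theory and no resolution of singularities in the proof of Theorem~\ref{thm:A}.

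Section~\ref{sec:cubes} treats the cube of strata, and Section~\ref{sec:kernels} treats admissible kernels and d\'evissage. Theorem~\ref{thm:A} is proved in Section~\ref{sec:functoriality}. The corollaries and Theorem~\ref{thm:B} are proved in Section~\ref{sec:applications}.

\medskip
\textbf{Conventions:} Categories are $\infty$-categories. Functors, tensor products and fiber products are derived, and unadorned products and $\HH$ are taken over $k$. A complex is \emph{coherent} if it is bounded with coherent cohomology. For a cube $(C_I)$ with maps $C_I\to C_J$ for $J\subset I$, the total cofiber $\tcof_I C_I$ is the cofiber of $\colim_{I\neq\emptyset}C_I\to C_\emptyset$. We write $K$ for nonconnective $K$-theory and $\map$ for mapping spectra.

\section{Cubes of boundary strata}\label{sec:cubes}

The goal of this section is to express $\HHl(X)$ through the ordinary Hochschild complexes of the strata.

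Let $B$ be a stack $\Theta^r$, over $k$ or over $\ZZ$. Write $\Cat(B)$ for the category of small, idempotent complete, stable $\Perf(B)$-linear categories. For quasi-compact separated derived schemes $X,Y$ over $B$, we have
\[
\Perf(X)\otimes_B\Perf(Y)\simeq\Perf(X\times_BY),
\]
and $\QCoh(X\times_BY)$ is the category of $B$-linear colimit preserving functors from $\QCoh(Y)$ to $\QCoh(X)$ \cite{BFN}. The same holds for derived stacks affine over $B$.

For $\cC\in\Cat(\Theta)$, let $\sHH(\cC/\Theta)\in\QCoh(\Theta)$ be the trace of the identity of $\operatorname{Ind}\cC$, and let $\HH(\cC/\Theta)$ be its complex of global sections. By \cite[Sections 2--4]{HSS}, $\sHH(-/\Theta)$ is a symmetric monoidal functor with a natural circle action. It commutes with base change, sends exact sequences to cofiber sequences, and is the cyclic bar construction over an affine base. Taking the limit over $\Spec A\to\Theta$ of the maps $\HH(\cC)\to\HH(\cC_A/A)$ gives an equivariant, lax symmetric monoidal transformation
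\[
\gamma:\HH(\cC)\to\HH(\cC/\Theta).
\]
For a log pair, the self-duality of $\QCoh(X)$ identifies $\HH(\Perf(X)/\Theta)$ with $\HHl(X)$. This is the algebra of functions on the relative loop space $LX\times_{L\Theta}\Theta$, and $\gamma$ is the restriction of functions from $LX$.

Let $t_1,\dots,t_r$ be the coordinates of $\Aff^r$, and let $\cD_I\subset\Theta$ be the substack where $t_a=0$ for $a\in I$. Then $D_I=X\times_\Theta\cD_I$. More generally, let $m:\Theta^r\to\Theta^s$ be given by $s$ monomials. For $J\subset\{1,\dots,s\}$, let $\cE_J\subset\Theta^r$ be the derived preimage of $\cD_J\subset\Theta^s$. Pushforward makes the categories $\Perf(\cE_J)$ into a cube in $\Cat(\Theta)$.

\begin{lemma}\label{lem:retraction}
Up to contractible choice, there is a unique equivariant map
\[
\rho_m:\tcof_J\sHH(\cE_J/\Theta)\to\OO_\Theta
\]
that restricts to the identity on $\sHH(\cE_\emptyset/\Theta)=\OO_\Theta$.
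\end{lemma}

\begin{proof}
For $J\neq\emptyset$, the complex $\sHH(\cE_J/\Theta)$ is connective, and its $H^0$ is killed by a monomial. Monomials are non-zero divisors on $\OO_\Theta$, so the space of maps from this complex to $\OO_\Theta$ is contractible. The space of equivariant maps $\colim_{J\neq\emptyset}\sHH(\cE_J/\Theta)\to\OO_\Theta$ is a limit of such spaces, so it is contractible too.
\end{proof}

We write $\rho$ for $\rho_{\id}$. Uniqueness gives $\rho_m=m^*\rho$. For $\cC\in\Cat(\Theta)$, let $\sigma_m$ be the composite
\begin{multline}\label{eq:sigma}
\tcof_J\HH(\cC\otimes_\Theta\Perf\cE_J)\xrightarrow{\gamma}
R\Gamma\Big(\Theta,\sHH(\cC/\Theta)\otimes\tcof_J\sHH(\cE_J/\Theta)\Big)\\
\xrightarrow{\rho_m}\HH(\cC/\Theta).
\end{multline}
It is equivariant and natural in $\cC$, and it equals $\gamma$ on the vertex $J=\emptyset$. For $m=\id$ and $\cC=\Perf(X)$ we denote it by $\sigma_X$.

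\begin{lemma}\label{lem:line}
Let $C$ be the cofiber of the map $\HH(k)\to\HH(k[t])$ given by pushforward from the origin. The restriction $C\to\HH(k[t^{\pm1}])$ is injective on homology, with image $k[t]\oplus k[t]\,dt/t$.
\end{lemma}

\begin{proof}
It suffices to treat $k=\ZZ$, since the groups in the statement are then free and everything commutes with base change. The class of $\ZZ[t]/(t)$ in $K_0(\ZZ[t])$ vanishes, so the pushforward is zero on homology. Thus $H_0(C)=\ZZ[t]$, there is an exact sequence
\[
0\to\ZZ[t]\,dt\to H_1(C)\to\ZZ\to0,
\]
and there is no other homology. By \cite{Qui}, $K(\ZZ[t^{\pm1}])$ is the cofiber of the pushforward $K(\ZZ)\to K(\ZZ[t])$, and the unit $t\in K_1$ has boundary $\pm1$. Its Dennis trace in $H_1(C)$ therefore lifts a generator of $\ZZ$, and it restricts to $\pm dt/t$.
\end{proof}

\begin{theorem}\label{thm:cube}
For every log pair, $\sigma_X:\tcof_I\HH(D_I)\to\HHl(X)$ is an equivalence.
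\end{theorem}

\begin{proof}
We first reduce to affine space and then compute.

Both sides satisfy Zariski descent on $X$. So we may assume that $X=\Spec A$ and that $X\to\Theta$ lifts to $\Aff^r=\Spec R$. Since $\gamma$ is lax monoidal, $\sigma_X$ is $\HH(A)$-linear, naturally in the $R$-algebra $A$. Loop spaces commute with fiber products, so
\[
LD_I=LX\times_{L\Aff^r}L(\Aff^r\times_\Theta\cD_I),\qquad
LX\times_{L\Theta}\Theta=LX\times_{L\Aff^r}(L\Aff^r\times_{L\Theta}\Theta).
\]
These are fiber products of affine derived schemes over $L\Aff^r$. Hence $\sigma_X$ is the base change of $\sigma_{\Aff^r}$ along $\HH(R)\to\HH(A)$, and it remains to treat $\sigma_{\Aff^r}$.

By naturality, $\sigma_{\Aff^r}$ commutes with the restriction maps from both sides to $\HH(\GG_m^r)$. We have $\Aff^r\times_\Theta\Aff^r=\Aff^r\times\GG_m^r$, with $\delta$ the unit section. The Koszul resolution shows that the homology of the target injects into $\HH_*(\GG_m^r)$, with image the exterior algebra over $R$ on the forms $dt_a/t_a$. The restriction map of the source is the $r$-th tensor power of the map in Lemma~\ref{lem:line}. It is therefore also injective on homology, with the same image.
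\end{proof}

\section{Admissible Fourier--Mukai kernels}\label{sec:kernels}

Here we organize admissible kernels into a category and compare the interior with the cube of strata.

\subsection{The category of kernels}
The first lemma is a version of a theorem of Ben-Zvi--Nadler--Preygel \cite{BNP}. Regularity allows a short proof over any $k$.

\begin{lemma}\label{lem:kernel}
Let $U,V$ be regular separated $k$-schemes of finite type, and let $E\in\QCoh(U\times V)$. Then $\Phi_E$ preserves perfect complexes if and only if $E$ is coherent with support proper over $U$.
\end{lemma}

\begin{proof}
On $U$ and $V$, coherent and perfect complexes coincide. The condition is therefore sufficient.

Conversely, assume that $\Phi_E$ preserves perfect complexes. Choose an open immersion $j:V\to\bar V$ into a proper $k$-scheme, and put $N=(\id\times j)_*E$. We claim that $N\otimes M$ is coherent for every coherent $M$ on $\bar V$.

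Let $g:V'\to\bar V$ be a morphism from a closed subscheme of $\PP^n_k$, and let $M'$ be coherent on $V'$. Regard $N'=g^*N\otimes M'$ as a complex on $\PP^n_U$. The direct image of $N'(l)$ on $U$ is $\Phi_E(j^*g_*(M'(l)))$, which is perfect for all $l$. By Beilinson's resolution of the diagonal, $N'$ is coherent. Hence so is $g_*N'=N\otimes g_*M'$. By Chow's lemma, every coherent sheaf on an integral closed subscheme $Z\subset\bar V$ maps to some $g_*M'$ with cone supported on a smaller closed subset than $Z$. The claim follows by noetherian induction.

In particular, $N$ is coherent. Also $N\otimes\OO_{\bar V\setminus V}=0$ by the projection formula. By Nakayama's lemma, the support of $N$, which is proper over $U$, lies in $U\times V$.
\end{proof}

To handle ramified morphisms we allow some auxiliary objects. An \emph{open pair} $(U\subset X)$ is a separated derived scheme $X$, almost of finite type over $k$, with an open subscheme $U$. We abbreviate $(X\subset X)$ to $X$. Given open pairs $(U\subset X)$ and $(V\subset Y)$, call a closed subset $Z\subset X\times Y$ \emph{admissible} if it is proper over $X$ and
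\[
Z\cap(U\times Y)\subset U\times V.
\]
Let $\bP((V\subset Y),(U\subset X))$ be the category of $k$-linear functors $\Perf(V)\to\Perf(U)$ whose kernel vanishes outside some admissible subset. Finite unions of admissible subsets are admissible, so this is a thick subcategory of all functors. For log pairs, Lemma~\ref{lem:kernel} identifies it with the category of admissible kernels of Definition~\ref{def:adm}.

\begin{lemma}\label{lem:composition}
These categories contain the identities and are closed under composition.
\end{lemma}

\begin{proof}
The diagonal is admissible. Let $Z_1\subset X\times Y$ and $Z_2\subset Y\times Y'$ be admissible. Then $Z_1\times_YZ_2$ is proper over $X$, so its image $Z\subset X\times Y'$ is closed and proper over $X$. A point of $Z_1\times_YZ_2$ that lies over $U$ also lies over $V$, and hence over $V'$. Thus $Z$ is admissible. The convolution of kernels supported on $Z_1$ and $Z_2$ vanishes outside $Z$.
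\end{proof}

We obtain an essentially small category $\bP$ enriched in stable categories, with an enriched functor $\bP\to\Cat(k)$ sending $(U\subset X)$ to $\Perf(U)$.

\begin{example}
Pullback along a morphism $f:X\to Y$ with $f(U)\subset V$ belongs to $\bP$. So does pushforward along $f$, if $f$ is proper, $f^{-1}(V)=U$, and $U\to V$ has finite Tor dimension.
\end{example}

\subsection{Passing to $K$-theory}
A functor from $\Cat(B)$ to a presentable stable category is \emph{localizing} if it preserves filtered colimits and sends exact sequences to cofiber sequences. Examples are $\HH$, $\sHH(-/\Theta)$ and $\HH(-/\Theta)$ with their circle actions. There is a universal localizing functor $\cU:\Cat(B)\to\Mot(B)$. It is symmetric monoidal, and $\map(\mathbf 1,\cU(\cC))=K(\cC)$; see \cite{BGT,CT} and \cite[Section 5]{HSS}. In particular, $K$ is lax symmetric monoidal, and evaluation of functors gives coherent actions
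\[
K(\Fun_B(\cC,\cC'))\otimes\cU(\cC)\to\cU(\cC').
\]

Let $\bQ$ be any small category enriched in small stable categories. As in Kontsevich's construction of noncommutative motives, applying $K$ to the morphism categories gives a category enriched in spectra \cite{GH}. Let $\cN(\bQ)$ be its presentable stable category of enriched presheaves. The enriched Yoneda lemma and the universal property of presheaves \cite{Hin,Hei} give the following.
\begin{itemize}
\item[(N1)] There is a functor $h:\bQ\to\cN(\bQ)$ with $\map(hY,hX)=K(\bQ(Y,X))$.
\item[(N2)] An enriched functor $\bQ\to\Cat(B)$ induces a colimit preserving functor $\cN(\bQ)\to\Mot(B)$. Hence every localizing functor $H$ extends along $h$ to an exact functor on $\cN(\bQ)$, still denoted $H$. The extension is natural in $H$ and $\bQ$, and is compatible with the functors $\Perf(X)\otimes_B-:\Cat(B)\to\Cat(k)$.
\end{itemize}

For a log pair, pushforward makes the strata $D_I$ a cube in $\bP$. It maps by restriction to the cube of open pairs $(D_I\cap U\subset D_I)$, which are zero objects for $I\neq\emptyset$. This gives a map in $\cN(\bP)$,
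\[
e_X:\Lambda_X:=\tcof_Ih(D_I)\longrightarrow h(U\subset X).
\]

\begin{lemma}\label{lem:devissage}
For every regular separated $k$-scheme $T$ of finite type, $\map(hT,e_X)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Z$ run through the filtered set of closed subsets of $X\times T$ that are proper over $X$. By Lemma~\ref{lem:kernel}, $\bP(T,D_I)$ is the union of the categories of coherent complexes on $D_I\times T$ supported on $Z_I=Z\cap(D_I\times T)$. Likewise, $\bP(T,(U\subset X))$ is the union of the categories of coherent complexes on $U\times T$ supported on $Z_U=Z\cap(U\times T)$.

Each of these categories has a bounded $t$-structure with noetherian heart. The $K$-theory of such a category is connective \cite{AGH} and agrees with that of its heart \cite{Bar}. By Quillen's d\'evissage \cite{Qui}, the spectra in question are the $G$-theory spectra $G(Z_I)$ and $G(Z_U)$. Since $K$ commutes with filtered colimits, it suffices to show that restriction gives an equivalence
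\[
\tcof_IG(Z_I)\to G(Z_U).
\]
For $r\notin I$, Quillen's localization theorem identifies the cofiber of $G(Z_{I\cup\{r\}})\to G(Z_I)$ with $G(Z_I\setminus Z_{\{r\}})$. So restriction to $X\setminus D_r$ does not change the total cofiber. Removing the divisors one at a time gives the claim.
\end{proof}

\section{Functoriality of log Hochschild homology}\label{sec:functoriality}

We now define the action and then identify it in the three cases where a map was already available.

Let $\cN_0\subset\cN(\bP)$ be the stable subcategory generated under colimits by the objects $hT$ of Lemma~\ref{lem:devissage}. Let $c:\cN(\bP)\to\cN_0$ be the right adjoint of the inclusion. The strata are regular, so $\Lambda_X\in\cN_0$. By Lemma~\ref{lem:devissage}, $e_X$ identifies $\Lambda_X$ with $c\,h(U\subset X)$. Thus, for an admissible kernel $E$, there is a unique map $\Lambda_E=c\,h(E)$ that makes the following square commute.
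\begin{equation}\label{eq:lift}
\begin{tikzcd}
\Lambda_Y\ar[r,"\Lambda_E"]\ar[d,"e_Y"']&\Lambda_X\ar[d,"e_X"]\\
h(V\subset Y)\ar[r,"h(E)"]&h(U\subset X)
\end{tikzcd}
\end{equation}

\begin{definition}\label{def:action}
Using (N2) and Theorem~\ref{thm:cube}, we set
\[
\phi^{HH}_E=\sigma_X\circ\HH(\Lambda_E)\circ\sigma_Y^{-1}:\HHl(Y)\to\HHl(X).
\]
\end{definition}

\subsection{Linear functors and pullbacks}

\begin{lemma}\label{lem:linear}
Let $X$ and $Y$ be log pairs over the same $\Theta$, and let $F:\Perf(Y)\to\Perf(X)$ be $\Perf(\Theta)$-linear. The base change of $F$ to the open point of $\Theta$ has an admissible kernel $E$, and $\phi^{HH}_E\simeq\HH(F/\Theta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, the kernel of $F$ on $X\times Y$ has support proper over $X$, and $E$ is coherent with support proper over $U$. Since $E$ is the restriction of the former kernel, it is admissible. The base changes $F_I:\Perf(D_{Y,I})\to\Perf(D_{X,I})$ belong to $\bP$ by the same lemma. They form a map of cubes that commutes with restriction to the interiors. By uniqueness in \eqref{eq:lift}, $\Lambda_E=\tcof_Ih(F_I)$. The claim now follows from the naturality of \eqref{eq:sigma} in $\cC$.
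\end{proof}

A morphism of log pairs $f:X\to Y$ lies over the monomial map $m:\Theta^r\to\Theta^s$ with exponents $m_{ba}$. The usual pullback $f^*$ is the composite
\[
\HH(Y/\Theta^s)\to\HH(X/\Theta^s)\to\HH(X/\Theta^r).
\]

\begin{lemma}\label{lem:pullback}
If $E$ is the structure sheaf of the graph of $f|_U$, then $\phi^{HH}_E\simeq f^*$.
\end{lemma}

\begin{proof}
Put $X_J=X\times_\Theta\cE_J=X\times_YD_{Y,J}$ and $\Lambda'_X=\tcof_Jh(X_J)$. Restriction gives a map $\Lambda'_X\to h(U\subset X)$, and pullback gives a map $\Lambda_Y\to\Lambda'_X$ lying over $h(E)$. Since $\rho_m=m^*\rho$, the composite
\[
\HH(\Lambda_Y)\to\HH(\Lambda'_X)\xrightarrow{\sigma_m}\HHl(X)
\]
is $f^*\circ\sigma_Y$. By uniqueness in \eqref{eq:lift}, it suffices to find $\lambda_X:\Lambda'_X\to\Lambda_X$ over $h(U\subset X)$ with $\sigma_X\circ\HH(\lambda_X)\simeq\sigma_m$. We construct it universally.

In this paragraph all stacks are over $\ZZ$. Let $\bQ$ have as objects the $\cD_I$, the $\cE_J$ and the open point $o\subset\Theta$, where $\cD_\emptyset=\cE_\emptyset=\Theta$. Its morphisms are the $\Perf(\Theta)$-linear functors between categories of perfect complexes, except that from $o$ to any other object we allow only zero. Let $\cD$ be $o$ or one of the $\cD_I$. Since $\cE_J$ is affine over $\Theta$, the category $\bQ(\cE_J,\cD)$ consists of the $\OO_{\cE_J}$-modules in $\Perf(\cD)$. Since $\cD$ is regular and $\cE_J$ is closed in $\Theta$, these are the coherent complexes on $\cE_J\times_\Theta\cD$. The proof of Lemma~\ref{lem:devissage}, applied to finitely generated $\ZZ^r$-graded modules, shows that
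\[
\Lambda:=\tcof_Ih(\cD_I)\to h(o)
\]
becomes an equivalence under each $\map(h\cE_J,-)$. Hence the restriction map from $\Lambda':=\tcof_Jh(\cE_J)$ to $h(o)$ lifts uniquely to $\lambda:\Lambda'\to\Lambda$. The case $J=\emptyset$ shows that $\lambda$ commutes with the maps from $h(\Theta)$.

Tensoring with $\Perf(X)$ produces $\Perf(X)$-linear functors, whose kernels are supported on the diagonal of $X$. So it defines an enriched functor $\bQ\to\bP$, sending $\cD_I$, $\cE_J$ and $o$ to $D_I$, $X_J$ and $(U\subset X)$. Let $\lambda_X$ be the image of $\lambda$. It lies over $h(U\subset X)$. After base change to $k$, Lemma~\ref{lem:retraction} gives $\rho\circ\sHH(\lambda/\Theta)\simeq\rho_m$. Finally, $\gamma$ is a transformation of localizing functors, so it commutes with $\lambda$ by (N2). Formula \eqref{eq:sigma} now gives $\sigma_X\circ\HH(\lambda_X)\simeq\sigma_m$.
\end{proof}

\subsection{Strong kernels}\label{sec:strong}
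In this subsection $X$ and $Y$ are smooth proper log pairs. The scheme $W=X\times_\Theta Y$ is the complement of the two strict transforms in $X\times^{\log}Y$. So a strong kernel is a perfect complex $E$ on $W$ with proper support, and convolutions of strong kernels can be computed on fiber products over $\Theta$ \cite[Remarks 3.15 and 3.19]{GHH}. The projections $q:W\to X$ and $t:W\to Y$ are smooth, and $q^!\OO_X=t^*S_Y$, where $S_Y=\omega_Y(D_Y)[\dim Y]$.

Write $X^2=X\times_\Theta X$, with projections $p_1,p_2$, and similarly for $Y$ and $W$. We also use $q$ and $t$ for the induced maps on $W^2$. Put
\[
P_X=\delta_*\OO_X,\qquad Q_X=P_X\otimes p_2^*S_X^{-1}.
\]
The duality isomorphism $\delta^!\simeq\delta^*\otimes S_X^{-1}$ of \cite[Lemma 3.8]{GHH} gives natural isomorphisms
\[
\kappa_X:R\Gamma(X^2,P_X\otimes N)=R\Gamma(X,\delta^*N)\xrightarrow{\sim}\RHom(Q_X,N).
\]
For $N=P_X$ we obtain
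\begin{equation}\label{eq:kappa}
\HHl(X)\simeq\RHom(Q_X,P_X)=\RHom(\delta_*\OO_X,\delta_*S_X).
\end{equation}
The maps of \cite{GHH} are constructed on the last complex. We always transport them to $\HHl$ by \eqref{eq:kappa}. The proof of \cite[Lemma 3.9]{GHH} passes through HKR isomorphisms instead; a different identification only conjugates all the maps by automorphisms of the complexes $\HHl(X)$.

Let us restate their construction. Put $E'=E^\vee\otimes t^*S_Y$ and
\[
G(N)=q_*\big((E\boxtimes E')\otimes t^*N\big),\qquad A=t_*\big((E\boxtimes E')\otimes q^*P_X\big).
\]
Here $N$ and $A$ live on $Y^2$, and $G(N)$ lives on $X^2$. The projection formula gives
\begin{equation}\label{eq:three}
\begin{aligned}
R\Gamma(Y^2,A\otimes N)&=R\Gamma\big(W^2,(E\boxtimes E')\otimes q^*P_X\otimes t^*N\big)\\
&=R\Gamma(X^2,P_X\otimes G(N)).
\end{aligned}
\end{equation}
The complex $q^*P_X\otimes t^*P_Y$ is the structure sheaf of the diagonal of $W^2$. So for $N=Q_Y$ all three terms equal $R\Gamma(W,E\otimes E^\vee)$. Let $\iota$ be the class of $\id_E$ in this complex.

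After twisting by $p_2^*S_X^{-1}$, the unit of \cite[Lemma 3.11]{GHH} is
\[
\eta=\kappa_X(\iota):Q_X\to G(Q_Y).
\]
The counit $\epsilon:G(P_Y)\to P_X$ of \cite[Lemma 3.22]{GHH} is adjoint to the map
\[
\delta^*G(P_Y)=q_*(E\otimes E^\vee\otimes q^!\OO_X)\to\OO_X
\]
given by evaluation and the trace with proper supports. The isomorphism of \cite[Lemma 3.27]{GHH} only regroups the factors $S_X$, $S_Y$ and $E^\vee$. Hence the map of \cite[Section 4]{GHH} is
\begin{equation}\label{eq:Psi}
\Psi_E(\alpha)=\epsilon\circ G(\alpha)\circ\eta,\qquad\alpha\in\RHom(Q_Y,P_Y).
\end{equation}
The isomorphism $\delta^!\OO\simeq S_X^{-1}$ is unique up to a scalar, and rescaling it rescales $\Psi_E$. The scalar is fixed by the requirement that the identity kernel act as the identity \cite[Example 4.7]{GHH}.

We compare \eqref{eq:Psi} with the $\Theta$-linear functor $F=q_*(E\otimes t^*-)$. The next lemma is the relative form of the familiar description of adjunctions between kernels; compare \cite{CW}. The identity $\delta^!p_1^!=\id$ gives a duality isomorphism
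\begin{equation}\label{eq:dual}
\Hom(P_Y,M)\simeq H^0(Y,\delta^*M\otimes S_Y^{-1})=H^0(Y^2,M\otimes Q_Y).
\end{equation}

\begin{lemma}\label{lem:adjunction}
The right adjoint of $F$ is $F^R=t_*(E'\otimes q^*-)$. On kernels, the counit is $\epsilon$, and the unit is the map $u:P_Y\to A$ that corresponds to $\iota$ under \eqref{eq:dual}.
\end{lemma}

\begin{proof}
Grothendieck duality for complexes with proper support gives the formula for $F^R$. The counit is the composite
\[
q_*(E\otimes t^*t_*(E'\otimes q^*M))\to q_*(E\otimes E')\otimes M\to M.
\]
On kernels, the first arrow is restriction to the diagonal of $X^2$, and the second is evaluation followed by the trace. This is $\epsilon$.

The unit is the unique map satisfying the triangle identity $(\epsilon F)\circ(Fu)=\id_F$, so we check this for our $u$. Let $\pr_1,\pr_2$ be the projections of $W\times_XW$, and let $d$ be its diagonal. The map $g:W\times_XW\to Y^2$ is flat. We have $g^*P_Y=d_*\OO_W$ and
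\[
A=g_*(\pr_1^*E\otimes\pr_2^*E')=g_*\mathcal{H}om(\pr_2^*E,\pr_1^!E).
\]
Therefore
\[
\Hom(P_Y,A)=\Hom(d_*E,\pr_1^!E)=\Hom(E,d^!\pr_1^!E)=\Hom(E,E).
\]
By flat base change, this is the identification given by \eqref{eq:dual}. So $u$ corresponds to the map $\hat u:d_*E\to\pr_1^!E$ adjoint to $\id_E$.

Now compute $(\epsilon F)\circ(Fu)$ on kernels. Restricting to the diagonal of $X^2$ and evaluating turns $Fu$ into $\pr_{1*}\hat u$. The remaining step is the base change of the trace of $q$, which is the trace of $\pr_1$. The composite is thus
\[
E=\pr_{1*}d_*E\xrightarrow{\hat u}\pr_{1*}R\Gamma_Z\pr_1^!E\xrightarrow{\mathrm{tr}}E,
\]
where $Z=\pr_2^{-1}(\operatorname{Supp}E)$ and $R\Gamma_Z$ denotes local cohomology. By transitivity of traces, this is the trace of $\pr_1\circ d=\id$, which is the identity.
\end{proof}

\begin{lemma}\label{lem:strong}
Under \eqref{eq:kappa}, we have $\Psi_E=\HH(F/\Theta)$.
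\end{lemma}

\begin{proof}
The category $\QCoh(Y)$ is self-dual over $\Theta$. Its coevaluation is $P_Y$, and its evaluation sends $N$ to the direct image of $P_Y\otimes N$ on $\Theta$. Under these dualities, $G=F\otimes(F^R)^\vee$. By \cite[Section 2.1]{HSS}, the map induced by $F$ on traces is the composite
\[
\mathrm{ev}_Y\circ\mathrm{coev}_Y\to\mathrm{ev}_X\circ G\circ\mathrm{coev}_Y\to\mathrm{ev}_X\circ\mathrm{coev}_X
\]
given by the unit and then the counit of $F\dashv F^R$. Let
\[
a_N:R\Gamma(Y^2,P_Y\otimes N)\to R\Gamma(X^2,P_X\otimes G(N))
\]
be $u\otimes N$ followed by \eqref{eq:three}. By Lemma~\ref{lem:adjunction}, $\HH(F/\Theta)=(P_X\otimes\epsilon)\circ a_{P_Y}$.

Put $\xi=\kappa_Y^{-1}(\id_{Q_Y})\in H^0(Y^2,P_Y\otimes Q_Y)$, so that $\kappa_Y^{-1}(\alpha)=(P_Y\otimes\alpha)\xi$. The naturality of $a_N$ and $\kappa_X$ gives
\begin{equation}\label{eq:trace}
\kappa_X\,\HH(F/\Theta)\,\kappa_Y^{-1}(\alpha)=\epsilon\circ G(\alpha)\circ\kappa_X(a_{Q_Y}\xi).
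\end{equation}
Consider the map
\[
\Hom(P_Y,M)\to H^0(Y^2,M\otimes Q_Y),\qquad v\mapsto(v\otimes Q_Y)\xi,
\]
which is natural in $M$. By the Yoneda lemma it is \eqref{eq:dual} multiplied by some $\mu_Y\in\Hom(P_Y,P_Y)=k$, depending only on $Y$. Taking $v=u$ gives $a_{Q_Y}\xi=\mu_Y\iota$. Comparing \eqref{eq:trace} with \eqref{eq:Psi}, we get $\HH(F/\Theta)=\mu_Y\Psi_E$. The identity kernel of $Y$ shows that $\mu_Y=1$.
\end{proof}

All the pieces of Theorem~\ref{thm:A} are now in place.

\begin{theorem}\label{thm:main}
The maps of Definition~\ref{def:action} form a functor from log pairs and admissible kernels to complexes of $k$-modules with circle action. It has properties (1)--(4) of Theorem~\ref{thm:A}.
\end{theorem}

\begin{proof}
The functor is $\HH\circ c\circ h$, whose values are identified by Lemma~\ref{lem:devissage} and Theorem~\ref{thm:cube}. By (N1), the homotopy class of $h(E)$ is the class of $E$ in the Grothendieck group of admissible kernels. Since $\HH\circ c$ is exact, this gives (1). Properties (2) and (3) are Lemmas~\ref{lem:linear} and~\ref{lem:pullback}. For a strong kernel, the functor $F$ above preserves perfect complexes, and the kernel of its base change to the open point is the restriction to $U\times V$. So (4) follows from Lemmas~\ref{lem:linear} and~\ref{lem:strong}.
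\end{proof}

\begin{remark}
The lift $\Lambda_E$ does not involve Hochschild homology. So admissible kernels act functorially on $\tcof_IH(D_I)$ for every localizing functor $H$, for example for topological Hochschild homology. If $k$ is regular, taking $Y=\Spec k$ gives a trace map $K(U)\to\HHl(X)^{hS^1}$; compare the logarithmic traces of \cite{Lun,Par1}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Invariance of log Hochschild homology}

\begin{theorem}\label{thm:invariance}
\leavevmode
\begin{enumerate}
\item For proper log pairs, every dg functor $\Perf(V)\to\Perf(U)$ induces, functorially, an equivariant map $\HHl(Y)\to\HHl(X)$. In particular, equivalences induce equivalences.
\item If a proper morphism of log pairs $f:X\to Y$ restricts to an isomorphism $U\to V$, then $f^*:\HHl(Y)\to\HHl(X)$ is an equivalence.
\item Let $k$ be a perfect field. There is a functor $\HH^\dagger$ on $\Cat(k)$ that sends exact sequences to cofiber sequences and satisfies $\HH^\dagger(\Perf U)\simeq\HHl(X)$ for proper log pairs, compatibly with (1).
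\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) combines Lemma~\ref{lem:kernel} and Theorem~\ref{thm:main}.

In (2), the open immersion $U\to f^{-1}(V)$ is proper with dense image, so $U=f^{-1}(V)$. Hence the graph of $f|_U$ and its transpose are both admissible. They are mutually inverse, and the first acts by $f^*$.

For (3), let $c'$ be the right adjoint to the inclusion of the stable subcategory of $\Mot(k)$ generated under colimits by the $\cU(T)$ with $T$ smooth and proper. Put $\HH^\dagger=\HH\circ c'\circ\cU$. For such $T$ the category $\Perf(T)$ is dualizable, so
\[
\map(\cU(T),\cU(\cC))=K(\Fun_k(\Perf T,\cC)).
\]
Moreover, all functors from $\Perf(T)$ to $\Perf(D_I)$ or $\Perf(U)$ are admissible. So, by Lemma~\ref{lem:devissage}, $c'$ inverts the image $\tcof_I\cU(D_I)\to\cU(U)$ of $e_X$ in $\Mot(k)$. The $D_I$ are smooth and proper, so $c'$ fixes the source. This gives the equivalence, and it is natural because $e_X$ is the counit of $c$.
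\end{proof}

\begin{remark}
Theorem~\ref{thm:main} extends to the separated, fine and saturated, log smooth schemes of finite type over a field that are considered in \cite{HHL}. Such a scheme has a log blow-up that is a log pair \cite{Niz}, with the same interior and the same log Hochschild complex \cite{HHL}. Definition~\ref{def:adm} is unchanged by proper modifications of the boundary, so admissible kernels act. Any two such log blow-ups are dominated by a third, so Lemma~\ref{lem:pullback} shows that the maps do not depend on the choice.
\end{remark}

\begin{remark}
Log Hochschild cohomology is not an invariant of the interior. For the compactifications $\PP^2$ and $\PP^1\times\PP^1$ of $\Aff^2$, the first cohomology group is the space of log vector fields, which has dimension $6$ and $4$ respectively.
\end{remark}

\subsection{Log Chern character and Euler pairing}\label{sec:chern}

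\begin{corollary}\label{cor:compatible}
Let $\bar E$ be a coherent complex on $X\times Y$ with admissible support, and let $E=\bar E|_{U\times V}$. Then the following diagram commutes.
\[
\begin{tikzcd}[column sep=large]
\HH(Y)\ar[r]\ar[d,"\HH(\Phi_{\bar E})"']&\HHl(Y)\ar[r]\ar[d,"\phi^{HH}_E"]&\HH(V)\ar[d,"\HH(\Phi_E)"]\\
\HH(X)\ar[r]&\HHl(X)\ar[r]&\HH(U)
\end{tikzcd}
\]
The right square commutes for every admissible kernel $E$.
\end{corollary}

\begin{proof}
The lower row consists of the pullbacks along the morphisms of log pairs $(U,\emptyset)\to(X,D_X)\to(X,\emptyset)$, and similarly for the upper row. Since $\bar E$ vanishes near $U\times D_Y$, we have $\Phi_{\bar E}(M)|_U\simeq\Phi_E(M|_V)$ as dg functors of $M$. So both squares come from commutative squares in $\bP$. Now apply Theorem~\ref{thm:main} with properties (2) and (3).
\end{proof}

From here until Remark~\ref{rem:hypotheses}, all pairs are smooth proper log pairs. We write $\pi:X\times^{\log}Y\to X\times Y$ for the blow-down and $i$ for the log diagonal. As in \cite{GHH}, $\phi_E:\Perf(X)\to\Perf(Y)$ is the transform defined by a log kernel. The log Chern character of a strong kernel is $\ch^{\log}(E)=\phi^{HH}_E(1)$, where $1$ is the class of the structure sheaf.

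\begin{corollary}
Conjectures 5.10 and 5.12 of \cite{GHH} hold, with the identification \eqref{eq:kappa}. More precisely:
\begin{enumerate}
\item For a distinguished triangle $E_1\to E_2\to E_3\to E_1[1]$ of strong kernels, $\phi^{HH}_{E_2}=\phi^{HH}_{E_1}+\phi^{HH}_{E_3}$. In particular, $\ch^{\log}$ is additive.
\item For a strong kernel $E$, the maps $\HH\to\HHl$ intertwine $\HH(\Phi_{\pi_*E})$ and $\phi^{HH}_E$. In particular, for $M\in\Perf(X)$, the class $\ch^{\log}(i_*M)$ is the image of $\ch(M)$. It depends only on the class of $M|_U$ in $K_0(U)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use properties (1) and (4) of Theorem~\ref{thm:A}, and apply Corollary~\ref{cor:compatible} to $\bar E=\pi_*E$.
\end{proof}

For strong kernels $E,F$ on $\PP^1\times^{\log}X$, where $\PP^1$ has boundary $\infty$, the log Euler pairing $\chi^{\log}(F,E)$ of \cite[Section 5.3]{GHH} is the scalar by which $E*F^!$ acts on $\HHl(\PP^1)=k$. Here $F^!$ is the transpose of $F^\vee\otimes S_{\PP^1}$.

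\begin{corollary}
We have $\chi^{\log}(F,E)=\chi(\phi_F(\OO_{\PP^1}),\phi_E(\OO_0))$, where the right side is the Euler pairing on $X$. In particular, $\chi^{\log}(F,E)$ is an integer.
\end{corollary}

\begin{proof}
The map $\HHl_0(\PP^1)\to\HH_0(\Aff^1)$ is injective. By Corollary~\ref{cor:compatible}, $\chi^{\log}(F,E)$ is therefore the rank of $\Phi_E\Phi_{F^!}(\OO_{\Aff^1})$. Grothendieck duality gives $\Phi_{F^!}(\OO_{\Aff^1})=\phi_F(\OO_{\PP^1})^\vee|_U$. The rank is the Euler characteristic of the fiber at $0$, and this fiber is $R\Gamma(X,\phi_E(\OO_0)\otimes\phi_F(\OO_{\PP^1})^\vee)$ because $\phi_E(\OO_0)$ is supported in $U$.
\end{proof}

\subsection{Optimality}
We first check that admissible log kernels act functorially. Let $E$ and $F$ be admissible log kernels on $X\times^{\log}Y$ and $Y\times^{\log}Y'$. Their restrictions to the interiors satisfy Definition~\ref{def:adm}. Over $U$, the triple log product of \cite{GHH} is $U\times(Y\times^{\log}Y')$, and the tensor product of the pullbacks of $E$ and $F$ is supported in $U\times V\times V'$. So $E*F$ is admissible, and its restriction is the convolution of the restrictions.

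\begin{theorem}\label{thm:optimal}
Both statements of Theorem~\ref{thm:B} hold, already for actions on the homology groups $\HHl_*$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the blow-up of $\PP^2$ at a rational point, with boundary the preimage of a line missing that point. The exceptional curve $C$ lies in the interior $\Sigma^\circ$, and $\RHom(\OO_C,\OO_C)=k$. For $M\in\Perf(X)$, define log kernels
\[
L_M=\OO_C\boxtimes M\ \text{ on }\Sigma\times^{\log}X,\qquad R_M=M\boxtimes\OO_C^\vee\ \text{ on }X\times^{\log}\Sigma.
\]
They are supported over $\Sigma^\circ$, where the log product with $\Sigma$ is the ordinary product. For the same reason,
\begin{equation}\label{eq:L}
L_M*E\simeq L_{\phi_E(M)}
\end{equation}
for every log kernel $E$. The kernel $R_M$ is always admissible, and $L_M$ is admissible if $M$ is supported in $U$.

The kernel $e=\OO_C\boxtimes\OO_C^\vee$ is strong. Its transform $\Phi_e$ is the composite of $\RHom(\OO_C,-):\Perf(\Sigma^\circ)\to\Perf(k)$ and $\OO_C\otimes-:\Perf(k)\to\Perf(\Sigma^\circ)$. The composite in the other order is the identity. By Theorem~\ref{thm:main}, $\phi^{HH}_e$ is an idempotent of rank one. On the other hand, the strong kernel $i_*\OO_\infty$ on $\PP^1\times^{\log}\PP^1$ vanishes on the interiors, so it acts by zero. But \eqref{eq:L} gives
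\[
L_{\OO_{\PP^1}}*i_*\OO_\infty*R_{\OO_{\PP^1}}\simeq L_{\OO_\infty}*R_{\OO_{\PP^1}}\simeq e.
\]
So no extension of the action of strong kernels that is compatible with convolution can include both $L_{\OO_{\PP^1}}$ and $R_{\OO_{\PP^1}}$. This proves (1).

For (2), suppose that $E\in\mathcal T$ is not admissible. It suffices to show that $L_{\OO_{\PP^1}}\in\mathcal T$. Choose a closed point of the support of $E$ in $U\times D_Y$, with images $x\in U$ and $y\in D_Y$. Then $y$ lies in the support of $M=\phi_E(\OO_x)$, so $R\Gamma(Y,M\otimes\OO_y)$ has nonzero cohomology in some degree $n$. Let $F$ be the pullback of $\OO_y\boxtimes\OO_{\PP^1}[n]$ to $Y\times^{\log}\PP^1$. It vanishes over $V$, so it is admissible. By \eqref{eq:L} and $\pi_*\OO=\OO$, the class $\mathcal T$ contains
\[
L_{\OO_x}*E*F\simeq L_{\OO_{\PP^1}}\otimes_kR\Gamma(Y,M\otimes\OO_y)[n].
\]
This kernel has $L_{\OO_{\PP^1}}$ as a direct summand.
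\end{proof}

\begin{remark}\label{rem:hypotheses}
The two other hypotheses of Theorem~\ref{thm:A} are also needed, if the action is to be compatible with the one on $\HH(U)$.

For the condition on the closure of the support, take the pair $(\Aff^1,0)$ over a field. The automorphism $t\mapsto t^{-1}$ of the interior does not preserve $\HHl_0=k[t]$.

Regularity cannot be replaced by smoothness over $k$. Take $(\PP^1,0+\infty)$ over $k=\mathbb Q[\varepsilon]/(\varepsilon^2)$. The automorphism $t\mapsto t+\varepsilon t^2$ of the interior sends $dt/t$ to $dt/t+\varepsilon\,dt$, which does not lie in $\HHl_1=k\,dt/t$.
\end{remark}

\begin{thebibliography}{BLP{\O}}

\bibitem[AGH]{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

\bibitem[AHI]{AHI} T. Annala, M. Hoyois and R. Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

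\bibitem[Bar]{Bar} C. Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. 151 (2015).

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[BLP{\O}]{BLPO} F. Binda, T. Lundemo, D. Park and P. A. {\O}stv{\ae}r, \emph{A Hochschild--Kostant--Rosenberg theorem and residue sequences for logarithmic Hochschild homology}, Adv. Math. 435 (2023).

\bibitem[BNP]{BNP} D. Ben-Zvi, D. Nadler and A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).

\bibitem[CR]{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011).

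\bibitem[CT]{CT} D.-C. Cisinski and G. Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, J. K-Theory 9 (2012).

\bibitem[CW]{CW} A. C\u{a}ld\u{a}raru and S. Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. 16 (2010).

\bibitem[GH]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[GHH]{GHH} \'A. Gyenge, M. Hablicsek and L. Herr, \emph{Functoriality of logarithmic Hochschild homology of log smooth pairs}, arXiv:2605.11156, second version.

\bibitem[God]{God} C. Godfrey, \emph{Correspondences in log Hodge cohomology}, arXiv:2301.00517.

\bibitem[Hei]{Hei} H. Heine, \emph{On bi-enriched $\infty$-categories}, arXiv:2406.09832.

\bibitem[HHL]{HHL} M. Hablicsek, L. Herr and F. Leonardi, \emph{Logarithmic Hochschild co/homology via formality of derived intersections}, arXiv:2308.09447.

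\bibitem[Hin]{Hin} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[HM]{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. 158 (2003).

\bibitem[HSS]{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).

\bibitem[Lun]{Lun} T. Lundemo, \emph{On the residue sequence in logarithmic topological cyclic homology}, arXiv:2506.14545.

\bibitem[Niz]{Niz} W. Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).

\bibitem[Ols]{Ols} M. Olsson, \emph{Hochschild homology for log schemes}, preprint, 2024.

\bibitem[Par1]{Par1} D. Park, \emph{Construction of logarithmic cohomology theories I}, arXiv:2503.01043.

\bibitem[Par2]{Par2} D. Park, \emph{Poincar\'e duality in logarithmic motivic homotopy theory}, arXiv:2602.14574.

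\bibitem[Qui]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[RSS]{RSS} J. Rognes, S. Sagave and C. Schlichtkrull, \emph{Localization sequences for logarithmic topological cyclic homology}, arXiv:2506.08492.

\bibitem[Sta]{Sta} J. Stahl, \emph{Comparison of logarithmic Hochschild homologies}, arXiv:2610.31879.

\end{thebibliography}

\end{document}
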